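# A one-page proof of the Salavessa–Valli theorem on minimal submanifolds with equal Kähler angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the rigidity theorem of Salavessa and Valli for minimal submanifolds with equal Kähler angles in Kähler–Einstein manifolds. In real dimension at least six, one divergence computation shows that the squared sine of the angle is subharmonic whenever the Einstein constant is nonpositive. The same computation shows that, for any Einstein constant, a connected such submanifold is either Lagrangian or symplectic.

## 1. The theorem and its history

Let $(N,J,g)$ be a Kähler manifold of complex dimension $2n$, with Kähler form $\omega=g(J\cdot,\cdot)$ and $\operatorname{Ric}=Rg$ for a constant $R$. Let $F:M\to N$ be an immersion of a connected manifold of real dimension $2n$. Give $M$ the induced metric and put $\sigma=F^*\omega$.

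At each point, the eigenvalues of $\sigma$ are $\pm\sqrt{-1}\cos\theta_1,\dots,\pm\sqrt{-1}\cos\theta_n$, where $\theta_a\in[0,\pi/2]$ are the *Kähler angles*. The immersion has *equal Kähler angles* if they all equal one function $\theta$ on $M$. A point is then *complex* if $\theta=0$ there, and *Lagrangian* if $\theta=\pi/2$. The immersion is complex, or Lagrangian, if all its points are. "Closed" means compact without boundary.

**Theorem 1 (Salavessa–Valli).** *Let $F$ be minimal with equal Kähler angles.*

*(i) If $n=2$ and $R\neq0$, then $F$ is complex or Lagrangian.*

*(ii) If $n\ge3$, $M$ is closed and $R<0$, then $F$ is complex or Lagrangian.*

*(iii) If $n\ge3$, $M$ is closed and $R=0$, then $\theta$ is constant.*

This contains Theorem 1.2 of the February 2000 preprint [SV], which assumes that $M$ is compact and oriented throughout and excludes complex points in (ii) and (iii). It also contains the stronger published version of that theorem. We do not assume that $M$ is orientable.

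### Previous proofs

Salavessa and Valli extend Wolfson's method for surfaces [W]. In a long appendix they compute the Laplacian of
$$\kappa=\sum_a\log\frac{1+\cos\theta_a}{1-\cos\theta_a}.$$
They simplify the result using the Gauss equation and a comparison of three connections on $TM$. They then eliminate the curvature of $M$ with the Weitzenböck formula, extend the resulting identity across exceptional points, and integrate. Salavessa's extension to non-minimal immersions [S] follows the same route. I know of no other proof of (ii) or (iii).

Ghigi [G] independently gave a shorter proof of (i). He constructs adapted Cayley and unitary frames, and uses them to differentiate a unit section of the canonical bundle of $N$ along $M$. His argument relies on the self-duality of $\sigma$, which is special to $n=2$.

### What is new

We obtain (ii) and (iii) from the pointwise identity
$$
(n-2)\,\Delta\log\sin\theta=\frac{|\delta\sigma|^2}{\sin^2\theta}-nR\cos^2\theta ,
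\tag{$*$}
$$
valid away from complex points. Here $\Delta=\operatorname{div}\operatorname{grad}$ and $\delta$ is the codifferential. The curvature of $M$ does not appear.

Identity $(*)$ follows in one line from formulas (2) and (3) below. Both are known in other forms, and both are proved here from scratch.

- Away from Lagrangian points, (2) is equivalent to the formula for $\delta\sigma$ in [SV, Proposition 3.3]. We derive it everywhere by the classical computation of the divergence of the Maxwell stress tensor.
- Formula (3) says that the Maslov form is, up to sign, a primitive of the Ricci form. This is the idea of Ghigi's proof, and our proof of (i) is a shortening of his. Salavessa [S, §3] records (3) for all $n$, and applies it when $n=2$ or $\theta$ is constant. We derive it from the splitting $TM\oplus JTM$, as in the theory of totally real submanifolds [Bo, LP]. Collins, Jacob and Lin [CJL, §3] integrate the Maslov form against $\delta\sigma$ to estimate $\sigma$ when it is small.

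The contribution of this note is that these two formulas already imply the whole theorem. The computation of $\Delta\kappa$, the Gauss and Weitzenböck formulas, the auxiliary connections and all adapted frames become unnecessary. We work in an arbitrary orthonormal frame and never divide by $\cos\theta$, so Lagrangian points need no separate treatment.

Section 3 gives two further consequences of $(*)$, which appear to be new.

## 2. Proof of Theorem 1

Besides $\bar\nabla J=0$ and $d\omega=0$, where $\bar\nabla$ is the Levi-Civita connection of $N$, we use two textbook facts.

- The curvature of the complex vector bundle $(TN,J,\bar\nabla)$ has complex trace $-\sqrt{-1}\operatorname{Ric}(J\cdot,\cdot)$ [Be, Chapter 2]. Here this equals $-\sqrt{-1}\,R\,\omega$.
- A smooth subharmonic function on a closed connected Riemannian manifold is constant.

**Notation.** Let $\nabla$ be the Levi-Civita connection of $M$, let $h$ be the second fundamental form, and let $e_1,\dots,e_{2n}$ be any local orthonormal frame of $TM$. Indices denote components in this frame, so that $\nabla_k\sigma_{ij}=(\nabla_{e_k}\sigma)(e_i,e_j)$. Repeated indices are summed.

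Put $s=\sin^2\theta$. Equality of the Kähler angles says that
$$
\sigma_{ij}\sigma_{kj}=(1-s)\,\delta_{ik}.
\tag{1}
$$
In particular $\sigma_{ij}\sigma_{ij}=2n(1-s)$, so $s$ is smooth on $M$. Let $\eta=-\delta\sigma$, that is, $\eta_j=\nabla_i\sigma_{ij}$. On the open set $U=\{s>0\}$ put $\xi=\eta/s$.

**Step 1.** *On $M$,*
$$
\sigma_{kj}\,\eta_j=\frac{n-2}{2}\,\nabla_k s .
\tag{2}
$$

Applying $\nabla_i$ to (1) gives
$$\sigma_{kj}\eta_j+\sigma_{ij}\nabla_i\sigma_{kj}=-\nabla_ks .$$
Since $d\sigma=0$, we have $\nabla_i\sigma_{kj}-\nabla_j\sigma_{ki}=\nabla_k\sigma_{ij}$. Contracting this with $\sigma_{ij}$ gives
$$2\,\sigma_{ij}\nabla_i\sigma_{kj}=\sigma_{ij}\nabla_k\sigma_{ij}=-n\,\nabla_ks .$$
These two displayed equations yield (2).

**Step 2.** *On $U$,*
$$
d\xi=-R\,\sigma .
\tag{3}
$$

Let $\nu_i=Je_i-\sigma_{ij}e_j$ be the normal part of $Je_i$. By (1), $g(\nu_i,\nu_k)=s\,\delta_{ik}$. Hence on $U$ the $4n$ vectors $e_i,Je_i$ are linearly independent, and $(e_i)$ is a complex frame of $F^*TN$. Write
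$$\bar\nabla e_i=a_{ij}\,e_j+b_{ij}\,Je_j$$
with real 1-forms $a_{ij},b_{ij}$.

In any complex frame, the trace of the curvature is the exterior derivative of the trace of the connection matrix. Thus $d(a_{ii}+\sqrt{-1}\,b_{ii})=-\sqrt{-1}\,R\,\sigma$, and so $d(b_{ii})=-R\sigma$.

It remains to see that $b_{ii}=\xi$. Taking the normal part of $\bar\nabla_Xe_i$ gives $h(X,e_i)=b_{ij}(X)\nu_j$. Since $J$ is parallel,
$$(\nabla_Z\sigma)(Y,X)=g(Jh(Z,Y),X)+g(JY,h(Z,X)).$$
Set $Z=Y=e_i$ and sum. The first term vanishes by minimality, leaving
$$\eta(X)=g(\nu_i,h(X,e_i))=s\,b_{ii}(X).$$
This proves (3).

**Step 3.** On $U$, divide (2) by $s$ and apply $\nabla_k$. By (3),
$$
\frac{n-2}{2}\,\Delta\log s
=\nabla_k(\sigma_{kj}\xi_j)
=\eta_j\xi_j+\tfrac12\sigma_{kj}(d\xi)_{kj}
=s|\xi|^2-nR(1-s).
\tag{4}
$$
This is $(*)$.

**Proof of (i).** On the open set $W=\{0<s<1\}$ the matrix $(\sigma_{kj})$ is invertible, by (1). As $n=2$, formula (2) gives $\eta=0$ on $W$, and then (3) gives $R\sigma=0$ on $W$. Since $R\ne0$, the set $W$ is empty. By connectedness, $s\equiv0$ or $s\equiv1$.

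**Proof of (ii) and (iii).** Let $n\ge3$ and $R\le0$. By (4), $\Delta\log s\ge0$ on $U$, so
$$\Delta s=s\left(\Delta\log s+|\nabla\log s|^2\right)\ge0\quad\text{on }U.$$
At each point outside $U$ the function $s$ attains its minimum value $0$, so $\Delta s\ge0$ there too. Thus $s$ is subharmonic on all of $M$. Since $M$ is closed, $s$ is constant, which proves (iii).

If $R<0$ and this constant is not $0$, then (4) reads
$$0=s|\xi|^2+n|R|(1-s).$$
Hence $s\equiv1$, which proves (ii). ∎

**Remark.** The proof of (i) uses only that the right side of (2) vanishes. It therefore also shows, for every $n$ and without compactness, that if $\theta$ is constant and $R\neq0$, then $F$ is complex or Lagrangian. This recovers [SV, Theorem 1.3] and [S, Proposition 1.2(4)].

## 3. Two further consequences

Salavessa and Pereira do Vale [SP] showed that, if $F$ is not Lagrangian, its Lagrangian points are zeros of finite order of $\cos^2\theta$. Part (a) below shows that for minimal $F$ and $n\geq3$ there are no such points. Part (b) extends the original form of (ii), "no complex points implies Lagrangian", to positive Einstein constant.

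**Theorem 2.** *Let $n\ge3$, and let $F$ be minimal with equal Kähler angles.*

*(a) If $F$ has one Lagrangian point, then $F$ is Lagrangian. Thus $F^*\omega$ is either identically zero or symplectic. Here $M$ need not be compact, and $R$ is arbitrary.*

*(b) If $M$ is closed, $R>0$ and $F$ has no complex points, then $F$ is Lagrangian.*

*Proof.* (a) On $U$ let $w=-\log s\ge0$. Since $1-s\le w$, identity (4) gives
$$\Delta w\le c\,w,\qquad c=\frac{2n|R|}{n-2}.$$
By Hopf's strong maximum principle [GT, Theorem 3.5], a nonnegative solution of this inequality that vanishes at a point vanishes near that point. Hence $\{s=1\}$ is open. It is also closed and nonempty, so it is all of $M$. If instead there is no Lagrangian point, the closed form $\sigma$ is nondegenerate by (1).

(b) Suppose that $F$ is not Lagrangian. Then $s$ attains its minimum at a point $p$ with $0<s(p)<1$. At $p$ we have $ds=0$ and $\sigma$ is invertible, so $\xi(p)=0$ by (2). Now (4) gives $\Delta\log s<0$ at $p$, which is impossible at a minimum. ∎

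For example, when $n\ge3$, every minimal immersion of $S^{2n}$ into $N$ with equal Kähler angles is Lagrangian, because $S^{2n}$ has no symplectic form. In [SV, §4] this is obtained for $S^6$ under a curvature assumption on the induced metric. Part (a) fails for $n=2$ and $R=0$, as the example in [S, §1] shows.

## References

Numbered statements of [SV] refer to the February 2000 preprint.

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[Bo] V. Borrelli, *Maslov form and J-volume of totally real immersions*, J. Geom. Phys. 25 (1998).

[CJL] T. C. Collins, A. Jacob and Y.-S. Lin, *A convergence result for mean curvature flow of totally real submanifolds*, arXiv:2405.11049.

[G] A. Ghigi, *A generalization of Cayley submanifolds*, Int. Math. Res. Not. (2000); arXiv:math/0002065.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

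[LP] J. D. Lotay and T. Pacini, *From Lagrangian to totally real geometry: coupled flows and calibrations*, arXiv:1404.4227.

[S] I. M. C. Salavessa, *On the Kähler angles of submanifolds*, Port. Math. 60 (2003), no. 2; arXiv:math/0204349.

[SP] I. M. C. Salavessa and A. Pereira do Vale, *Cayley submanifolds of Calabi–Yau 4-folds*, arXiv:math/0408206.

[SV] I. M. C. Salavessa and G. Valli, *Minimal submanifolds of Kähler–Einstein manifolds with equal Kähler angles*, Pacific J. Math. 205 (2002), 197–235; arXiv:math/0002050.

[W] J. G. Wolfson, *Minimal surfaces in Kähler surfaces and Ricci curvature*, J. Differential Geom. 29 (1989), 281–294.
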